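\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\title{Pure Strategies in Imperfect Information Stochastic Games:\\ A Proof Without Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study concurrent stochastic games with imperfect information played with pure strategies. Carayol, L\"oding and Serre proved that almost-sure winning for B\"uchi objectives is decidable in exponential time against a perfectly informed opponent, and in doubly exponential time against a more informed one, with the same bounds on memory. We give a short, self-contained proof that treats both cases at once and builds no auxiliary game. We summarise a finite strategy tree by a set of vectors over $\{0,1,2\}$. These sets obey a product formula, and counting them yields both bounds. The result on positive reachability comes out along the way.
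\end{abstract}

\section{Introduction}

Games on graphs are a standard model for the synthesis of reactive systems: one player, Eve, stands for the controller and her opponent, Adam, for the environment. When components have private variables and may fail at random, one is led to games that combine imperfect information~\cite{Reif84} with stochastic transitions~\cite{GS09,BGG17}. The basic questions are then whether Eve can meet her objective almost-surely, or with positive probability.

We are concerned with \emph{pure} strategies, which describe controllers without a source of randomness and also arise in emptiness tests for tree automata~\cite{B+21}. They are harder to analyse than randomised ones, because Eve may need to remember more than her belief, \emph{i.e.} the set of states she considers possible~\cite{CD14a,CLS18}. The main theorem of Carayol, L\"oding and Serre~\cite[Theorem~6]{CLS18} states that almost-sure winning in B\"uchi and reachability games is nevertheless decidable when Adam is more informed than Eve. Time and memory are doubly exponential in the number of states, and simply exponential if Adam is perfectly informed.

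The proofs we are aware of all transform the game. In~\cite{CLS18}, positive reachability is first solved against a perfectly informed Adam. The solution is extended to strategies constrained by an automaton, using two product arenas and a safety game on beliefs. It is then transferred to a more informed Adam by a subset construction, and finally used inside a greatest fixpoint. Chatterjee and Doyen obtained the bounds for reachability by other reductions. For a perfectly informed Adam they build a perfect information game that records a belief and a set of obligations, and justify it by a rank argument~\cite{CD14a}. For a more informed Adam they go through multi-player games and a subset construction on his knowledge, and then invoke the solution of parity games with imperfect information~\cite{CD14b}.

Our proof stays in the original arena. We consider finite strategy trees whose leaves \emph{promise} that the current state lies in a given set. A run scores $2$ if it breaks its promise, and otherwise $1$ or $0$ according to whether it visits a final state. Against a fixed strategy of Adam, a tree thus has a vector of maximal scores, indexed by the initial state. The set of all these vectors is a product over Adam's observations and is determined by the corresponding sets for the subtrees (Lemma~\ref{lem:product}). This one identity replaces the belief constructions, the obligations and the constraining automata, so no strategy has to be translated from one game to another. The two complexity bounds are two values of the same count.

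Several ingredients are borrowed. The outer greatest fixpoint, the compactness argument and the repetition of positively winning strategies follow~\cite{CLS18}; the last two also appear in~\cite{CD14a}. Building strategy trees bottom-up and comparing them through value vectors is the dynamic programming of Hansen, Bernstein and Zilberstein~\cite{HBZ04}. Computing backwards on sets of states is familiar from antichain algorithms~\cite{CDHR07,CD14a}, and our saturation loop is the usual emptiness test for automata on finite trees. Our contribution is the scoring of promises together with the product formula.

Sections~\ref{sec:positive} and~\ref{sec:as} contain the whole proof of the main theorem (Theorem~\ref{thm:main}). Section~\ref{sec:lower}, which is not needed for it, reproves the matching 2-\textsc{ExpTime} lower bound. A table in the last section collects the bounds.

\section{Definitions}

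An \defin{arena} $(S,\Sigma_E,\Sigma_A,\delta,\sim_E,\sim_A)$ has a finite set $S$ of $n$ states, finite non-empty sets of actions $\Sigma_E$ for Eve and $\Sigma_A$ for Adam, and one equivalence relation on $S$ for each player. The function $\delta$ maps each triple $(s,a,b)\in S\times\Sigma_E\times\Sigma_A$ to a probability distribution on $S$, whose support we denote by $\Post(s,a,b)$. In state $s$ the players observe the classes $[s]_E$ and $[s]_A$ respectively. The letter $o$ ranges over Eve's classes and $C$ over Adam's. Adam is \defin{more informed} than Eve if ${\sim_A}\subseteq{\sim_E}$, and \defin{perfectly informed} if all his classes are singletons.

A (pure) \defin{strategy} is a map $\phi:(S/{\sim_E})^+\to\Sigma_E$ for Eve, and a map $\psi:(S/{\sim_A})^+\to\Sigma_A$ for Adam. Together with an initial state $s_0$ they define a random \defin{play} $s_0s_1\cdots$, in which $s_{k+1}$ is drawn from
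\[
\delta\bigl(s_k,\ \phi([s_0]_E\cdots[s_k]_E),\ \psi([s_0]_A\cdots[s_k]_A)\bigr).
\]
A strategy has \defin{memory} $m$ if it is computed by a deterministic automaton with $m$ states that outputs an action on reading each observation.

For a sequence $h$ of observations, the \defin{residual} strategy $\phi_h$ is defined by $\phi_h(g)=\phi(hg)$, and likewise for Adam. Conditionally on a prefix $s_0\cdots s_k$, the play continues from $s_k$ according to the residuals of the two strategies by the observations of $s_0\cdots s_{k-1}$.

A \defin{game} consists of an arena, an initial state, a set $F\subseteq S$ of \defin{final} states and an objective. The \defin{reachability} objective is to visit $F$, and the \defin{B\"uchi} objective is to visit it infinitely often. A strategy $\phi$ wins \defin{almost-surely} (resp.\ \defin{positively}) from a state if, against every $\psi$, the objective has probability $1$ (resp.\ positive probability). It wins from a set $B\subseteq S$ if it wins from every state of $B$.

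From now until the end of Section~\ref{sec:as} we fix an arena and a set $F$. We write $\one_X$ for the indicator function of $X\subseteq S$.

\section{Positive Winning in Reachability Games}\label{sec:positive}

\subsection{Winning With Finite Plans}

This subsection makes no assumption on the information of the players. We first recall that positive winning needs only a bounded number of moves.

\begin{proposition}\label{prop:bounded}
If $\phi$ positively wins the reachability game from $B$, then there is an $N$ such that, from every $s_0\in B$ and against every $\psi$, one of $s_0,\dots,s_{N-1}$ is final with positive probability.
\end{proposition}

\begin{proof}
Fix $s_0\in B$. Adam's strategies form a product of finite sets, hence a compact space. Those for which the conclusion holds with a given $N$ form an open set, since the condition involves finitely many values of $\psi$. These sets increase with $N$ and cover the space, so one of them is the whole space. Take the largest $N$ over $s_0\in B$.
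\end{proof}

Let $\B\subseteq 2^S$. The \defin{plans} over $\B$ are the finite trees defined inductively as follows.
\begin{itemize}
\item Every $B\in\B$ is a plan, called a \defin{promise}. On reaching it, Eve stops.
\item A family $(a_o,p_o)_o$, giving an action $a_o\in\Sigma_E$ and a plan $p_o$ for each class $o$, is a plan. To follow it, Eve observes the class $o$ of the current state, plays $a_o$, and follows $p_o$ from the next state.
\end{itemize}
A \defin{run} of a plan $p$ from $s_0$ against $\psi$ is a sequence $s_0\cdots s_k$ that occurs with positive probability when Adam uses $\psi$ and Eve follows $p$ until she reaches a promise $B$. Its \defin{score} is
\[
\begin{cases}
2 & \text{if } s_k\notin B,\\
1 & \text{if } s_k\in B \text{ and one of } s_0,\dots,s_{k-1} \text{ is final},\\
0 & \text{otherwise.}
\end{cases}
\]
Let $v_{p,\psi}(s)$ be the largest score of a run of $p$ from $s$ against $\psi$. Thus $v_{p,\psi}(s)=1$ means that the promise is surely kept and that $F$ is visited with positive probability before Eve stops. The plan $p$ is \defin{good} for a set $B$ if $v_{p,\psi}(s)=1$ for all $s\in B$ and all $\psi$. We define a monotone operator on families of sets by
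\[
\Xi(\B)=\{B\subseteq S\mid \text{some plan over $\B$ is good for $B$}\}.
\]

\begin{example}[adapted from~\cite{CD14a}]
Let $S=\{q_1,q_2,f\}$ and $F=\{f\}$, where Eve has a single class and Adam a single action. Eve's action $a_i$ leads from $q_i$ to $q_i$ or $f$, each with probability $1/2$, and leaves the other states unchanged. The promise $S$ has vector $(0,0,0)$. The plans that play $a_1$, $a_1a_1$ and $a_2a_1a_1$ and then promise $S$ have vectors $(0,0,1)$, $(1,0,1)$ and $(1,1,1)$. The last one is good for $S$, so $S\in\Xi(\{S\})$.
\end{example}

\subsection{Computing Plans When Adam Is More Informed}

Assume that Adam is more informed than Eve, so that each class $C$ is contained in a unique class $o(C)$ of Eve. The \defin{profile} of a plan $p$ is
\[
P(p)=\{v_{p,\psi}\mid \psi\text{ a strategy of Adam}\}\subseteq\{0,1,2\}^S .
\]
It determines the sets for which $p$ is good. For a vector $v\in\{0,1,2\}^S$ and actions $a,b$, define the vector $\Pre_{a,b}(v)$ by
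\[
\Pre_{a,b}(v)(s)=\max\Bigl(\one_F(s),\ \max_{t\in\Post(s,a,b)}v(t)\Bigr).
\]
We identify a vector with the tuple of its restrictions to Adam's classes.

\begin{lemma}\label{lem:product}
A promise $B$ has profile $\{2\cdot\one_{S\setminus B}\}$. A plan $p=(a_o,p_o)_o$ has profile
\begin{equation}\label{eq:product}
P(p)=\prod_{C}\ \bigl\{\Pre_{a_{o(C)},b}(v)|_C \bigm| b\in\Sigma_A,\ v\in P(p_{o(C)})\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the definition of the score with $k=0$. For the second, let $s\in C$ and $o=o(C)$. A run of $p$ from $s$ against $\psi$ consists of $s$ followed by a run of $p_o$ against $\psi_C$ from some state of $\Post(s,a_o,\psi(C))$. Its score is the maximum of $\one_F(s)$ and the score of that shorter run. Therefore
\[
v_{p,\psi}|_C=\Pre_{a_o,\psi(C)}(v_{p_o,\psi_C})|_C .
\]
Choosing $\psi$ amounts to choosing an action $\psi(C)$ and a strategy $\psi_C$ for each $C$, freely and independently. This gives~\eqref{eq:product}.
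\end{proof}

In particular, every profile is a product of non-empty subsets of the sets $\{0,1,2\}^C$. The number of profiles is thus at most
\[
M=\prod_C 2^{3^{|C|}} .
\]
We have $3^n\le M\le 2^{3^n}$, and $M=8^n$ when Adam is perfectly informed. Below, \defin{efficiently} means in time polynomial in $M$ and in the size of the arena.

\begin{proposition}\label{prop:compute}
Given $\B\subseteq 2^S$, one can efficiently compute $\Xi(\B)$ together with a set $R$ of at most $M$ plans over $\B$ that is closed under taking subplans and contains a good plan for every $B\in\Xi(\B)$.
\end{proposition}

\begin{proof}
We keep one plan per profile, stored with its profile and with pointers to its subplans. Start with the promises, $R=\B$. In each pass, use~\eqref{eq:product} to find the profiles of the plans $(a_o,p_o)_o$ with all $p_o\in R$, and add to $R$ one such plan for each new profile. Within $M$ passes, some pass adds nothing. By Lemma~\ref{lem:product} and induction on plans, every plan over $\B$ then has the profile of a member of $R$. So $\Xi(\B)$ can be read off from $R$.

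It remains to perform a pass efficiently. The factors of~\eqref{eq:product} with $C\subseteq o$ depend only on the pair $(a_o,p_o)$. For each $o$, compute this tuple of factors for every pair in $\Sigma_E\times R$, and retain one pair for each tuple obtained. Distinct combinations of retained pairs give distinct profiles, so there are at most $M$ combinations to list. Each profile contains at most $3^n\le M$ vectors.
\end{proof}

\begin{theorem}\label{thm:positive}
When Adam is more informed than Eve, one can efficiently decide whether Eve positively wins a reachability game from $B$, and if so construct a positively winning strategy with memory at most $M$.
\end{theorem}

\begin{proof}
We show that she wins if and only if $B\in\Xi(\{S\})$. If $\phi$ wins from $B$, the plan that follows $\phi$ for the $N$ moves given by Proposition~\ref{prop:bounded} and then promises $S$ is good for $B$. Conversely, she wins by following a good plan and then repeating a fixed action. Proposition~\ref{prop:compute} decides whether such a plan exists, and its set $R$ serves as memory.
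\end{proof}

\section{Almost-Sure Winning in B\"uchi Games}\label{sec:as}

Let $\W$ be the family of all sets $B\subseteq S$ from which Eve has an almost-surely winning strategy in the B\"uchi game.

\subsection{Fixpoint Characterisation}

Suppose that $\B\subseteq\Xi(\B)$, and choose for each $B\in\B$ a plan $p_B$ over $\B$ that is good for $B$. If $B\neq\emptyset$ then $p_B$ makes at least one move, because a promise never scores $1$. The \defin{chained strategy} from $B$ plays in rounds. The first round follows $p_B$. When a round ends on a promise $B'$, the next one follows $p_{B'}$ from the current state. After the promise $\emptyset$, Eve repeats a fixed action.

\begin{lemma}\label{lem:fixpoint}
The following hold, so that $\W$ is the greatest fixpoint of $\Xi$.
\begin{enumerate}
\item[(i)] If $\B\subseteq\Xi(\B)$, the chained strategy from any $B\in\B$ wins almost-surely from $B$. Hence $\B\subseteq\W$.
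\item[(ii)] $\W\subseteq\Xi(\W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N$ bound the heights of the chosen plans and let $\varepsilon$ be the least positive transition probability. Fix an initial state in $B$ and a strategy of Adam. Condition on the play up to the start of a round that follows $p_{B'}$, and suppose that the current state is in $B'$, as it is for the first round. The round is a run of $p_{B'}$ against a residual strategy of Adam, and the largest score of such a run is $1$. No run scores $2$, so the next round again starts inside the promised set. Some run scores $1$, so the round visits $F$ with probability at least $\varepsilon^N$. Consequently, any given $j$ consecutive rounds all miss $F$ with probability at most $(1-\varepsilon^N)^j$. Letting $j$ tend to infinity shows that $F$ is almost-surely visited infinitely often.

(ii) Let $\phi$ win almost-surely from $B$. It positively wins the reachability game, so Proposition~\ref{prop:bounded} provides a bound $N$. For each sequence $h$ of $N$ observations of Eve, let $W_h$ be the set of states from which $\phi_h$ wins almost-surely. By definition $W_h\in\W$. Let $p$ be the plan that follows $\phi$ for $N$ moves and, having observed $h$, promises $W_h$.

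We check that $p$ is good for $B$. Fix $s_0\in B$ and $\psi$. By the choice of $N$, some run scores at least $1$. Suppose that a run $s_0\cdots s_N$ scores $2$, that is, $s_N\notin W_h$ for $h=[s_0]_E\cdots[s_{N-1}]_E$. Then some strategy $\psi'$ defeats $\phi_h$ from $s_N$ with positive probability. Let Adam follow $\psi$ for $N$ moves and then start $\psi'$. The prefix $s_0\cdots s_N$ keeps its positive probability, and the B\"uchi objective does not depend on finite prefixes. So $\phi$ loses from $s_0$ with positive probability, a contradiction.
\end{proof}

\subsection{Decidability and Memory}

\begin{theorem}\label{thm:main}
Consider a B\"uchi or reachability game with $n$ states in which Adam is more informed than Eve. One can efficiently decide whether Eve has an almost-surely winning strategy, and if so construct one with memory at most $M$. In particular, up to a factor polynomial in the size of the arena:
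\begin{itemize}
\item if Adam is perfectly informed, the time is $2^{O(n)}$ and the memory is at most $8^n$;
\item in general, the time is $2^{2^{O(n)}}$ and the memory is at most $2^{3^n}$.
\end{itemize}
\end{theorem}

\begin{proof}
Making the final states absorbing turns a reachability game into an equivalent B\"uchi game, so we treat the latter. Starting from $2^S$, apply $\Xi$ repeatedly using Proposition~\ref{prop:compute}. The sequence decreases and, within $2^n\le M$ steps, reaches the greatest fixpoint, which is $\W$ by Lemma~\ref{lem:fixpoint}. Eve wins from the initial state $s_0$ if and only if $\{s_0\}\in\W$.

In that case, apply Proposition~\ref{prop:compute} to $\W=\Xi(\W)$ and choose the plans $p_B$ in the resulting set $R$. The chained strategy from $\{s_0\}$ wins by Lemma~\ref{lem:fixpoint}(i). It is computed by an automaton with state set $R$ and initial state $p_{\{s_0\}}$. On reading $o$, the state $(a_o,p_o)_o$ outputs $a_o$ and moves to $p_o$. A promise $B\ne\emptyset$ behaves as the state $p_B$, and the promise $\emptyset$ loops with a fixed output.
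\end{proof}

\begin{remark}
Lemma~\ref{lem:fixpoint} holds whatever the information of the players. It therefore also recovers the result of~\cite{CD14a} that finite memory always suffices for almost-sure winning. The assumption on Adam is needed only for the product formula, where it ensures that Eve continues with the same plan from all states of a class $C$.
\end{remark}

\section{Lower Bound}\label{sec:lower}

Both problems are \textsc{ExpTime}-hard against a perfectly informed Adam~\cite{CD14a}, and 2-\textsc{ExpTime}-hard against a more informed one~\cite{CD14b,CLS18}. For completeness we prove the latter. As in~\cite{CLS18}, Eve writes out a computation and positions are compared on one hidden random bit. Here the position counter is left to Adam.

\begin{theorem}\label{thm:lower}
Positive winning and almost-sure winning in reachability games are 2-\textsc{ExpTime}-hard, even when ${\sim_A}={\sim_E}$.
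\end{theorem}

\begin{proof}
Every language in 2-\textsc{ExpTime} is recognised by an alternating Turing machine using exponential space~\cite{CKS81}. Fix such a machine and an input. Write configurations as words of length $2^m$, with $m$ polynomial in the input length, that begin and end with $\sharp$. We may assume that halting configurations repeat forever and that each step is selected by two bits $d=(d_E,d_A)$, where only $d_E$ matters in existential configurations and only $d_A$ in universal ones. Each inner symbol of the next configuration is then a function $g(\tau,d)$ of $d$ and of the triple $\tau$ of symbols centred at the same position.

The game has two sinks, $\top$ and $\bot$, and $F=\{\top\}$. The first move draws $i\in\{1,\dots,m\}$ uniformly and stores it, along with a bit $c=0$. At each later move Eve writes a symbol and Adam names some $j\in\{1,\dots,m+1\}$. A \emph{block} of symbols ends whenever $j=m+1$. At such a move each player also supplies a bit, and the pair $d$ is stored for the duration of the next block. Both players observe only the stored $d_A$, taken to be $0$ in states that store none. At each move the following rules apply in order, until one of them leads to a sink.
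\begin{enumerate}
\item If $i<j$ and $c=0$, or if $i=j$ and $c=1$, go to $\top$. Otherwise flip $c$ if $i\le j$.
\item If Eve's symbol shows that the first block is not the initial configuration, or that the current block does not begin and end with $\sharp$, go to $\bot$.
\item When the current block has at least three symbols, Adam may act on the last three. Once in the play he may \emph{mark} them, which stores this triple $\tau$ and a copy of $c$. During the block after the mark he may \emph{challenge} them. A challenge leads to $\bot$ if $c$ equals its copy and the middle symbol differs from $g(\tau,d)$, and to $\top$ otherwise.
\item If the block ends and contains an accepting control state, go to $\top$.
\end{enumerate}
This arena has polynomial size. For fixed strategies, the actions do not depend on $i$ until a sink is entered for some $i$.

Consider the number of symbols written so far as an $m$-bit counter. Call $j$ \emph{correct} if it is the index of the counter's lowest zero bit, or $m+1$ if there is none. While Adam is correct, blocks have length $2^m$ and $c$ is the $i$-th bit of the counter. The first time he names $j$ instead of the correct $j^*$, rule~1 leads to $\top$ for $i=\min(j,j^*)$.

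Suppose that the machine accepts, and let Eve write the computation given by a winning existential strategy. Consider the first move at which some $i$ enters a sink; it exists by rules~1 and~4. If Adam is incorrect at this move, some $i$ enters $\top$. Otherwise rule~2 does not apply. A challenge leads to $\top$ for every $i$ if it is made at the marked position, and for some $i$ if it is made elsewhere. Rule~4 also leads to $\top$. So Eve wins positively.

Suppose that the machine rejects, and fix a strategy of Eve. Let Adam count correctly and follow a winning universal strategy as long as her blocks are the right configurations. If they always are, $\top$ is never reached. Otherwise her first wrong block violates rule~2 or has a wrong inner symbol. In the latter case Adam, who can predict her moves, marks the triple centred at that position in the preceding block and then challenges it. Marking does not change what Eve observes. In both cases the play enters $\bot$ for every $i$, so Eve does not win positively.

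For almost-sure winning, put the initial state alone in its class for both players, and let every move from a non-final state return to it with probability $1/2$. If Eve positively wins the old game, she restarts her strategy at each return. By Proposition~\ref{prop:bounded}, each attempt succeeds with probability bounded away from $0$, so she wins almost-surely. If she does not, then at each return Adam answers her residual strategy with one that avoids $\top$ in the old game, and $\top$ is never reached.
\end{proof}

\section{Summary}

We reproved the decidability, complexity and memory bounds of~\cite{CLS18} for positive reachability and for almost-sure reachability and B\"uchi objectives. Eve wins almost-surely exactly when she can chain good plans forever, and good plans are found by listing their profiles. Table~\ref{table:summary} gives the resulting bounds, in which we have not tried to optimise the constants. In each row the running time is polynomial in the memory bound and in the size of the arena.

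\begin{table}[htb]
\centering
\begin{tabular}{|l||c|c|}\hline
Adam & Memory (Th.~\ref{thm:positive}, \ref{thm:main}) & Complexity\\ \hline\hline
Perfectly informed & $8^n$ & \textsc{ExpTime}-complete (hardness: \cite{CD14a})\\ \hline
More informed, classes of size $\le k$ & $2^{n3^k}$ & in \textsc{ExpTime} for $k=O(\log n)$\\ \hline
More informed & $2^{3^n}$ & 2-\textsc{ExpTime}-complete (hardness: Th.~\ref{thm:lower})\\ \hline
\end{tabular}
\caption{Bounds for pure strategies in games with $n$ states}\label{table:summary}
\end{table}

\end{document}
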